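\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem*{assu*}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\refsmooth}{$\mathbf{(\na Lip)}$}
\newcommand{\refconvex}{$\mathbf{(Conv)}$}

\title{A short proof of the Wasserstein contraction of the OBABO scheme
for the underdamped Langevin diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Monmarch\'e proved that, for an $m$-strongly convex potential with
$L$-Lipschitz gradient, the OBABO discretization of the underdamped Langevin
diffusion contracts the Wasserstein distances at a dimension-free rate. We give
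an elementary proof of this theorem, with its original constants. The proof adds
one exact identity to two instances of Young's inequality. It needs no expansion
in the time-step and no block-matrix computation. It also relaxes the condition
on the time-step $\delta$ from $\delta\leqslant m/(33\gamma^3)$ to
$\delta\leqslant 1/(6\sqrt L)$, over the same range $\gamma\geqslant 2\sqrt L$
of the friction.
\end{abstract}

\section{Introduction}

Given a potential $U\in\mathcal C^2(\R^d)$, a friction $\gamma>0$ and a Brownian
motion $B$ on $\R^d$, the underdamped Langevin diffusion is defined by
\begin{equation}\label{eq:Langevin}
\left\{\begin{array}{rcl}
\dd X_t &=& V_t\,\dd t\\
\dd V_t &=& -\na U(X_t)\,\dd t-\gamma V_t\,\dd t+\sqrt{2\gamma}\,\dd B_t\,.
\end{array}\right.
\end{equation}
To sample the density proportional to $e^{-U}$, one runs a discretization of
\eqref{eq:Langevin}, and the OBABO splitting \cite{Horowitz,BussiParrinello} is
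a common choice. When $U$ is smooth and strongly convex and $\gamma$ is large
enough, two solutions of \eqref{eq:Langevin} driven by the same noise approach
each other exponentially fast \cite{BGM,CCBJ,DRD}. The main theorem of
Monmarch\'e \cite[Theorem~1]{Mon21} establishes the corresponding Wasserstein
contraction for the OBABO chain itself. The total variation, concentration and
efficiency bounds of \cite{Mon21} are built on this contraction.

We know of two ways of proving such a result for this chain. The original one
treats a step of the scheme as a perturbation of the continuous dynamics and
estimates the remainders. The second, due to Leimkuhler, Paulin and Whalley
\cite{LPW1}, checks that a block matrix, polynomial in an averaged Hessian of
$U$, is positive definite. This note gives a shorter one. Its main features are
listed below, and Section~\ref{sec:related} contains a closer comparison.

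\begin{itemize}
\item The contracted quadratic form is split into two parts. With the right
coefficient in front of the cross term $x\cdot v$, the variation of the first
part over a full step is given by an exact identity. The second part is the
kinetic energy, which is handled by Young's inequality. There is no remainder
term.
\item A step evaluates the force at two points. Each evaluation enters the
identity with a favorable sign, and this pays for its effect on the kinetic
energy. So the two forces never have to be compared, and the factors of the
scheme do not have to be regrouped.
\item The theorem is obtained in full: same range of frictions, same prefactor,
a rate at least as good, and a wider range of time-steps.
\end{itemize}

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:main} states the
theorem and relates it to the literature. The proof is in
Section~\ref{sec:proof}.

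\section{Definitions}\label{sec:def}

\subsection{The OBABO scheme}

Fix a time-step $\delta>0$ and write
\[
\eta = e^{-\gamma\delta/2}\,,\qquad q = 1-\eta^2 = 1-e^{-\gamma\delta}\ \in(0,1)\,.
\]
From a state $z_0=(x_0,v_0)\in\R^{2d}$, the chain moves to $z_1=(x_1,v_1)$ through
\begin{align*}
v_{1/2} &= \eta v_0+\sqrt q\,G-\tfrac\delta2\na U(x_0) \tag{OB}\\
x_1 &= x_0+\delta v_{1/2} \tag{A}\\
v_1 &= \eta\left(v_{1/2}-\tfrac\delta2\na U(x_1)\right)+\sqrt q\,G'\,, \tag{BO}
\end{align*}
where $\xi=(G,G')$ is a standard Gaussian vector of $\R^{2d}$, drawn afresh at
each step. We write $z_1=\Theta(z_0,\xi)$ and call $P$ the transition operator.

\subsection{Wasserstein distances}

For $p\in[1,\infty)$, let $\mathcal P_p$ be the set of probability measures on
$\R^{2d}$ whose $p$-th moment is finite. For $\nu,\mu\in\mathcal P_p$,
\[
\W_p(\nu,\mu)=\inf\left(\mathbb E\,|Z-\tilde Z|^p\right)^{1/p},
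\]
where the infimum runs over all couplings $(Z,\tilde Z)$ of $\nu$ and $\mu$. If
the Euclidean norm is replaced by another norm $\|\cdot\|$, the distance is
denoted by $\W_{p,\|\cdot\|}$. We will use the fact that
$(\mathcal P_p,\W_{p,\|\cdot\|})$ is a complete metric space
\cite[Theorem~6.18]{Villani}.

\section{Main result}\label{sec:main}

The potential $U\in\mathcal C^2(\R^d)$ is subject to the two conditions of
\cite{Mon21}, with constants $L,m>0$.

\begin{assu*}[\textbf{$\na$Lip}]
The map $\na U$ is $L$-Lipschitz.
\end{assu*}

\begin{assu*}[\textbf{Conv}]
The function $U$ is $m$-strongly convex, that is,
$(x-y)\cdot(\na U(x)-\na U(y))\geqslant m|x-y|^2$ on $\R^d\times\R^d$.
\end{assu*}

Together they amount to $mI_d\leqslant\na^2U\leqslant LI_d$. In particular
$m\leqslant L$.

\subsection{Dimension-free contraction}

\begin{thm}\label{thm:main}
Assume \refsmooth, \refconvex\ and
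\begin{equation}\label{eq:H}
\gamma\geqslant 2\sqrt L\,,\qquad \delta\sqrt L\leqslant \tfrac35\,q\,.
\end{equation}
Set
\[
K_1=\sqrt3\max\left(L^{1/2},L^{-1/2}\right),\qquad
\kappa=\frac{m\delta}{3q}\ \geqslant\ \frac{m}{3\gamma}\,.
\]
Then, for every $p\geqslant1$, $n\in\N$ and $\nu,\mu\in\mathcal P_p$,
\[
\W_p(\nu P^n,\mu P^n)\ \leqslant\ K_1(1-\delta\kappa)^{n/2}\,\W_p(\nu,\mu)\,.
\]
The chain has exactly one invariant probability measure $\pi_\delta$, and all
the moments of $\pi_\delta$ are finite.
\end{thm}

The lower bound on $\kappa$ is the inequality $q\leqslant\gamma\delta$. The
rest is proven in Section~\ref{sec:proof}.

\begin{rmq}\label{rmq:range}
Condition \eqref{eq:H} holds as soon as $\gamma\geqslant2\sqrt L$ and
$\delta\leqslant1/(6\sqrt L)$. Indeed, $t=2\delta\sqrt L$ then satisfies
$t\leqslant\gamma\delta$ and $t\leqslant1/3$, so that
\[
q\ \geqslant\ 1-e^{-t}\ \geqslant\ t-\tfrac12t^2\ \geqslant\ \tfrac56t
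\ =\ \tfrac53\delta\sqrt L\,.
\]
In \cite[Theorem~1]{Mon21}, the hypotheses are $\gamma\geqslant2\sqrt L$ and
$\delta\leqslant m/(33\gamma^3)$, which force $\delta\leqslant1/(264\sqrt L)$.
The conclusion there is that of Theorem~\ref{thm:main}, with the same $K_1$ and
with $m/(3\gamma)$ in place of $\kappa$. That theorem is therefore a particular
case of Theorem~\ref{thm:main}.
\end{rmq}

\subsection{Conclusion and related works}\label{sec:related}

Like the present note, \cite{Mon21} and \cite{LPW1} run two chains with the same
noise and measure their difference in a norm whose square is
$|x|^2+2b\,x\cdot v+|v|^2/L$. Table~\ref{table} shows the three results.

\begin{table}[h]
\[
\renewcommand{\arraystretch}{2}
\begin{array}{|c|c|c|c|}
\hline
 & \text{conditions} & b & \text{factor after $n$ steps}\\ \hline
\text{\cite{Mon21}} & \gamma\geqslant2\sqrt L,\ \ \delta\leqslant m/(33\gamma^3)
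 & 1/\gamma & \left(1-\frac{m\delta}{3\gamma}\right)^{n/2}\\ \hline
\text{\cite{LPW1}} & \delta\sqrt L<q/4
 & \delta/q & 7\left(1-\frac{m\delta^2}{4q}\right)^{(n-1)/2}\\ \hline
\text{Proposition~\ref{prop:contraction}} & \gamma\geqslant2\sqrt L,\ \ \delta\sqrt L\leqslant3q/5
 & \delta\eta/q & \left(1-\frac{m\delta^2}{3q}\right)^{n/2}\\ \hline
\end{array}
\]
\caption{Contraction of two OBABO chains sharing their noise. The constants of
\cite{LPW1} are quoted from \cite[Theorem~5.1]{LPW2}.}\label{table}
\end{table}

In \cite{Mon21}, the difference of the two chains evolves by the linear part of
the continuous dynamics plus an error. Bounding the error terms one at a time
gives a loss $11\delta^2\gamma^2$, to be absorbed by a gain of order
$\delta m/\gamma$. This is the origin of the condition
$\delta\leqslant m/(33\gamma^3)$. Lytras and Mertikopoulos \cite{LM} use the
same kind of expansion for a tamed version of the scheme.

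The closest work is \cite{LPW1}, which reached time-steps of order $1/\sqrt L$
and the rate $m\delta^2/q$ up to a constant. There, the factors of the scheme
are regrouped so that a single Hessian appears in each step. Contraction of the
regrouped step is reduced to the positivity of polynomials in the eigenvalues of
this Hessian, and the factors left over at both ends are estimated separately.
Because $q\leqslant\gamma\delta$, the resulting condition requires
$\gamma>4\sqrt L$. It thus implies \eqref{eq:H}, but does not cover the whole
range of \cite{Mon21}. For chains based on the position Verlet integrator, see
\cite{GLMM}.

Several ingredients of our proof come from earlier work. The coupling, the
family of norms and the passage to Wasserstein distances follow \cite{Mon21}.
Letting $b$ depend on $\delta$ so as to cancel a cross term is an idea of
\cite{LPW1}, and a coefficient of this type also appears in the twisted metric
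of \cite{ChakMonmarche}. The bound $|g|^2\leqslant L\,x\cdot g$ in
\eqref{eq:coco} is the classical co-coercivity of the gradient
\cite{BaillonHaddad}. It is a standard tool for overdamped schemes
\cite[Section~3]{LPW1} and for Hamiltonian Monte Carlo, see e.g.\
\cite{BouRabeeSchuh}. What we have not found in the literature is the identity
\eqref{eq:identity}, and its use to treat a complete OBABO step at once.

Finally, the choice $\gamma=2\sqrt L$, $\delta=1/(6\sqrt L)$ gives
$\delta\kappa\geqslant m/(36L)$. Bou-Rabee \cite{BouRabee} has shown that, for
total variation bounds from a deterministic initial state, no stable tuning
depending only on $m$, $L$ and $d$ achieves a rate per step of larger order than
$m/L$.

\section{Study of the OBABO chain}\label{sec:proof}

The assumptions of Theorem~\ref{thm:main} are in force throughout this section.

\subsection{Contraction over one step}

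For $x,v\in\R^d$, set
\[
\|(x,v)\|^2=x\cdot(x+2bv)+\frac{|v|^2}{L}\,,\qquad\text{where}\qquad
b=\frac{\delta\eta}{q}=\frac{\delta}{2\sinh(\gamma\delta/2)}\,.
\]
Since $b\leqslant1/\gamma\leqslant1/(2\sqrt L)$, we have
$|2b\,x\cdot v|\leqslant\frac12(|x|^2+|v|^2/L)$. Hence $\|\cdot\|$ is a norm and
\begin{equation}\label{eq:equiv}
\frac12\left(|x|^2+\frac{|v|^2}L\right)\ \leqslant\ \|(x,v)\|^2\ \leqslant\
\frac32\left(|x|^2+\frac{|v|^2}L\right).
\end{equation}

\begin{prop}\label{prop:contraction}
For all $z,\tilde z,\xi\in\R^{2d}$,
\[
\|\Theta(z,\xi)-\Theta(\tilde z,\xi)\|^2\ \leqslant\ (1-\delta\kappa)\,\|z-\tilde z\|^2\,.
\]
\end{prop}

\begin{proof}
Put $s=\delta^2/q$. Then $\delta\kappa=ms/3$, and \eqref{eq:H} gives
\begin{equation}\label{eq:s}
ms\ \leqslant\ Ls\ \leqslant\ \tfrac9{25}\,q\ \leqslant\ \tfrac38\,q\,.
\end{equation}
Write $(x,v)=z-\tilde z$ and $(x',v')=\Theta(z,\xi)-\Theta(\tilde z,\xi)$. Let
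$g$ and $g'$ be the differences between the values of $\na U$ at the two
positions, before and after the step, and let $u$ be the difference between the
two values of $v_{1/2}$. The noise cancels, and we are left with
\begin{equation}\label{eq:diff}
u=\eta v-\tfrac\delta2g\,,\qquad x'=x+\delta u\,,\qquad
v'=\eta\left(u-\tfrac\delta2g'\right).
\end{equation}
We have $g=Hx$, where $H$ is the average of $\na^2U$ over the segment joining
the two positions. As $mI_d\leqslant H\leqslant LI_d$, we get $H^2\leqslant LH$.
The same applies to $g'$, so
\begin{equation}\label{eq:coco}
m|x|^2\leqslant x\cdot g\,,\qquad |g|^2\leqslant L\,x\cdot g\,,\qquad
|g'|^2\leqslant L\,x'\cdot g'\,.
\end{equation}

\emph{The identity.} Let $c=2\delta/q-\delta=2\delta\eta^2/q+\delta$, so that
$c\delta=(1+\eta^2)s$. By \eqref{eq:diff},
\begin{align*}
x+2bv &= x+\tfrac{2\delta}q\left(u+\tfrac\delta2g\right) = x'+cu+sg\,,\\
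x'+2bv' &= x'+\tfrac{2\delta\eta^2}q\left(u-\tfrac\delta2g'\right) = x+cu-\eta^2sg'\,.
\end{align*}
Take the scalar product of the first line with $x$ and of the second with $x'$,
and subtract. The terms $x\cdot x'$ cancel and $x'-x=\delta u$, whence
\begin{equation}\label{eq:identity}
x'\cdot(x'+2bv')-x\cdot(x+2bv)\ =\ (1+\eta^2)s|u|^2-s\,x\cdot g-\eta^2s\,x'\cdot g'\,.
\end{equation}

\emph{The two inequalities.} For $\theta\in(0,q)$, Young's inequality reads
$|y+w|^2\leqslant|y|^2/(1-\theta)+|w|^2/\theta$, and
$\eta^2/(1-\theta)\leqslant1-q+\theta$ because
$(1-\theta)(1-q+\theta)=\eta^2+\theta(q-\theta)$. Apply this to $u$ with
$\theta=q/2$ and to $v'$ with $\theta=q/4$, then use \eqref{eq:coco}:
\begin{alignat}{2}
|u|^2 &\leqslant\left(1-\tfrac q2\right)|v|^2+\tfrac s2|g|^2
 &&\leqslant\left(1-\tfrac q2\right)|v|^2+\tfrac{Ls}2\,x\cdot g\,,\label{eq:Y1}\\
|v'|^2 &\leqslant\left(1-\tfrac{3q}4\right)|u|^2+\eta^2s|g'|^2
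 &&\leqslant\left(1-\tfrac{3q}4\right)|u|^2+L\eta^2s\,x'\cdot g'\,.\label{eq:Y2}
\end{alignat}

\emph{The sum.} Divide \eqref{eq:Y1} and \eqref{eq:Y2} by $L$ and add them to
\eqref{eq:identity}. The terms in $x'\cdot g'$ cancel and, as
$1+\eta^2\leqslant2$,
\[
\|(x',v')\|^2-\|(x,v)\|^2\ \leqslant\
\left(2s-\frac{3q}{4L}\right)|u|^2-\frac s2\,x\cdot g-\frac q2\,\frac{|v|^2}L\,.
\]
By \eqref{eq:s}, the coefficient of $|u|^2$ is nonpositive and $q\geqslant ms$.
With \eqref{eq:coco} and \eqref{eq:equiv}, the right-hand side is thus at most
\[
-\frac{ms}2\left(|x|^2+\frac{|v|^2}L\right)\ \leqslant\ -\frac{ms}3\,\|(x,v)\|^2
\ =\ -\delta\kappa\,\|(x,v)\|^2\,.\qedhere
\]
\end{proof}

\begin{rmq}
The difference of two solutions of \eqref{eq:Langevin} with the same noise
satisfies the virial relation
\[
\frac{\dd}{\dd t}\Big[x\cdot\Big(x+\frac2\gamma v\Big)\Big]
=\frac2\gamma\left(|v|^2-x\cdot g\right),
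\]
of which \eqref{eq:identity} is an exact discrete counterpart. Our $b$ is the
value for which $x+bv$ is conserved by \eqref{eq:diff} when $g=g'=0$, just as
$x+v/\gamma$ is conserved in continuous time when $g=0$.
\end{rmq}

\subsection{Wasserstein contraction and invariant measure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Z_0,\tilde Z_0)$ be any coupling of $\nu$ and $\mu$. Run two chains from
these states with a common sequence of noises, independent of
$(Z_0,\tilde Z_0)$. By \eqref{eq:equiv},
\[
\tfrac12\min(1,1/L)\,|z|^2\ \leqslant\ \|z\|^2\ \leqslant\ \tfrac32\max(1,1/L)\,|z|^2\,,
\]
and the ratio of these two constants is $K_1^2$. Iterating
Proposition~\ref{prop:contraction} therefore gives
\[
|Z_n-\tilde Z_n|\ \leqslant\ K_1(1-\delta\kappa)^{n/2}\,|Z_0-\tilde Z_0|\,.
\]
Taking $L^p$ norms, and then the infimum over the initial coupling, proves the
bound on $\W_p$.

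The map $\Theta$ is Lipschitz and the noise is Gaussian, so $P$ sends
$\mathcal P_p$ into itself. By Proposition~\ref{prop:contraction} and the same
coupling, $P$ is a strict contraction of the complete space
$(\mathcal P_p,\W_{p,\|\cdot\|})$. It thus has a fixed point
$\pi^{(p)}\in\mathcal P_p$ for each $p\geqslant1$. Set $\pi_\delta=\pi^{(1)}$.
The bound on $\W_1$, applied to a Dirac mass and to $\pi_\delta$, shows that
$P^nf\to\pi_\delta(f)$ pointwise for every bounded Lipschitz $f$. If $\pi'$ is
any invariant probability measure, dominated convergence then gives
$\pi'(f)=\pi'(P^nf)\to\pi_\delta(f)$, so $\pi'=\pi_\delta$. In particular
$\pi_\delta=\pi^{(p)}\in\mathcal P_p$ for all $p\geqslant1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaillonHaddad}
J.-B. Baillon and G. Haddad.
Quelques propri\'et\'es des op\'erateurs angle-born\'es et $n$-cycliquement monotones.
\emph{Israel J. Math.}, 26:137--150, 1977.

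\bibitem{BGM}
F. Bolley, A. Guillin and F. Malrieu.
Trend to equilibrium and particle approximation for a weakly selfconsistent
Vlasov--Fokker--Planck equation.
\emph{ESAIM: M2AN}, 44(5):867--884, 2010.

\bibitem{BouRabee}
N. Bou-Rabee.
Provable non-acceleration of standard Strang splittings of kinetic Langevin dynamics.
arXiv:2608.25279, 2026.

\bibitem{BouRabeeSchuh}
N. Bou-Rabee and K. Schuh.
Nonlinear Hamiltonian Monte Carlo \& its particle approximation.
arXiv:2308.11491, 2023.

\bibitem{BussiParrinello}
G. Bussi and M. Parrinello.
Accurate sampling using Langevin dynamics.
\emph{Phys. Rev. E}, 75:056707, 2007.

\bibitem{ChakMonmarche}
M. Chak and P. Monmarch\'e.
Reflection coupling for unadjusted generalized Hamiltonian Monte Carlo in the
nonconvex stochastic gradient case.
arXiv:2310.18774, 2023.

\bibitem{CCBJ}
X. Cheng, N.~S. Chatterji, P.~L. Bartlett and M.~I. Jordan.
Underdamped Langevin MCMC: a non-asymptotic analysis.
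In \emph{Proceedings of the 31st Conference on Learning Theory},
PMLR 75:300--323, 2018.

\bibitem{DRD}
A.~S. Dalalyan and L. Riou-Durand.
On sampling from a log-concave density using kinetic Langevin diffusions.
\emph{Bernoulli}, 26(3):1956--1988, 2020.

\bibitem{GLMM}
N. Gouraud, P. Le Bris, A. Majka and P. Monmarch\'e.
HMC and underdamped Langevin united in the unadjusted convex smooth case.
arXiv:2202.00977, 2022.

\bibitem{Horowitz}
A.~M. Horowitz.
A generalized guided Monte Carlo algorithm.
\emph{Phys. Lett. B}, 268(2):247--252, 1991.

\bibitem{LPW1}
B. Leimkuhler, D. Paulin and P.~A. Whalley.
Contraction and convergence rates for discretized kinetic Langevin dynamics.
\emph{SIAM J. Numer. Anal.}, 62:1226--1258, 2024.

\bibitem{LPW2}
B. Leimkuhler, D. Paulin and P.~A. Whalley.
Contraction rate estimates of stochastic gradient kinetic Langevin integrators.
\emph{ESAIM: M2AN}, 58(6):2255--2286, 2024.

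\bibitem{LM}
I. Lytras and P. Mertikopoulos.
Contractive kinetic Langevin samplers beyond global Lipschitz continuity.
arXiv:2509.12031, 2025.

\bibitem{Mon21}
P. Monmarch\'e.
High-dimensional MCMC with a standard splitting scheme for the underdamped
Langevin diffusion.
\emph{Electron. J. Stat.}, 15(2):4117--4166, 2021. arXiv:2007.05455.

\bibitem{Villani}
C. Villani.
\emph{Optimal Transport: Old and New}.
Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
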